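# Upper and lower classes for the maximum local time of a diffusion in a Brownian potential with arbitrary drift

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $W$ be a two-sided Brownian motion and $V(x)=W(x)-\kappa x/2$. By symmetry we take $\kappa\ge0$. Let $X$ be the diffusion started at $0$ with generator $\frac12e^{V}\frac{d}{dx}e^{-V}\frac{d}{dx}$. Let $L(t,x)$ be its local time and $L^*(t)=\sup_xL(t,x)$. We write $\mathbb P$ for the annealed law and $P_W$ for the law given $W$. The $k$-fold iterated logarithm is $\log_k$, and $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.

To my knowledge, the best previous almost sure results are the following.

- **$\kappa>1$.** Devulder [De] found an integral test for the upper class, and the liminf constant.
- **$\kappa=1$.** Devulder [De] proved $\limsup L^*(t)/t\ge\frac12$ and left open whether this limsup is finite. He also proved $\liminf L^*(t)\log t\,\log_2t/t\le\frac12$, with a lower bound that misses by a factor $(\log_2t)^{1+\varepsilon}$.
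- **$0<\kappa<1$.** Devulder [De] proved $\limsup L^*(t)/t=\infty$, and bounded $\liminf L^*(t)\log_2t/t$ above by a variational constant. Véchambre [V] proved that $\limsup L^*(t)/(t\log_2t)=\frac18$ and that the liminf lies in $(0,\frac{1-\kappa^2}{4\kappa}]$.
- **$\kappa=0$.** Shi [Sh] and Diel [Di] proved $\limsup L^*(t)/(t\log_3t)\in[\frac1{32},\frac{e^2}2]$ and $\liminf L^*(t)\log_3t/t\in[\frac{j_0^2}{64},\frac{e^2\pi^2}4]$.

We give integral tests in all cases not covered by Devulder's test. Below, $f$ is a positive nondecreasing function, and "i.o." means "on an unbounded set of times".

**Theorem 1 (upper classes).** *Let $0\le\kappa\le1$. Put $b(t)=1$ if $0<\kappa<1$, and $b(t)=\log t$ if $\kappa\in\{0,1\}$. Then $\mathbb P(L^*(t)\ge tf(t)\text{ i.o.})$ is $0$ or $1$ according as*
$$\int^\infty\sqrt{f(t)}\,e^{-8f(t)}\frac{dt}{t\,b(t)}$$
*converges or diverges.*

**Theorem 2 (lower classes).** *Put*
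$$\psi_f(t)=\frac{j_{-\kappa}^2\,t}{8f(t)}\ \ (0\le\kappa<1),\qquad \frac{t}{2f(t)\log t}\ \ (\kappa=1),\qquad 4\Big(\frac{\kappa^2(\kappa-1)t}{8f(t)}\Big)^{1/\kappa}\ \ (\kappa>1).$$
*Then $\mathbb P(L^*(t)<\psi_f(t)\text{ i.o.})$ is $0$ or $1$ according as the following integral converges or diverges:*
$$\int^\infty f(t)e^{-f(t)}\frac{dt}t\quad(\kappa>0),\qquad\qquad\int^\infty f(t)^3e^{-f(t)}\frac{dt}{t\log t}\quad(\kappa=0).$$

**Corollary.** *Almost surely:*

| | limsup | liminf |
|---|---|---|
| $\kappa=0$ | $\limsup\dfrac{L^*(t)}{t\log_3t}=\dfrac18$ | $\liminf\dfrac{L^*(t)\log_3t}{t}=\dfrac{j_0^2}8$ |
| $0<\kappa<1$ | $\limsup\dfrac{L^*(t)}{t\log_2t}=\dfrac18$ | $\liminf\dfrac{L^*(t)\log_2t}{t}=\dfrac{j_{-\kappa}^2}8$ |
| $\kappa=1$ | $\limsup\dfrac{L^*(t)}{t\log_3t}=\dfrac18$ | $\liminf\dfrac{L^*(t)\log t\,\log_2t}{t}=\dfrac12$ |

Both theorems are new. So are all equalities in the table except the limsup for $0<\kappa<1$, which is Véchambre's. In particular $\limsup L^*(t)/t=\infty$ at $\kappa=1$, which answers Devulder's question. His variational constant evaluates to $j_{-\kappa}^2/8$, so for $0<\kappa\le1$ the new part of the liminf is the matching lower bound. We also obtain a closed form for the limit law of $L^*(t)/t$ when $0<\kappa<1$; see (9).

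**Method and credit.** For $\kappa>0$ we approximate the inverse of $L^*$ pathwise by a functional of one Brownian motion. The Ray–Knight diffusion and its scale transformation come from [HSY, De, Si]. The picture of completed traps plus a fraction of a last trap appears, in law, in [ADV]. For $\kappa=0$ we use valleys as in [Sh, AD, Di] and show that at most two matter at any time. This phenomenon was found for Sinai's walk in [DGPS].

## 2. Preliminaries

Positive constants $C,c,\delta$ may change from line to line. In almost sure statements, implied constants may be random. We use the Ray–Knight theorems and Itô's excursion theory as in [RY]. We also use the Kochen–Stone lemma: if $\sum\mathbb P(E_n)=\infty$, then
$$\mathbb P(E_n\text{ i.o.})\ge\limsup_N\Big(\sum_{n\le N}\mathbb P(E_n)\Big)^2\Big/\sum_{m,n\le N}\mathbb P(E_m\cap E_n).$$

Let $A(x)=\int_0^xe^V$. There are a Brownian motion $B$ independent of $W$, with local time $L_B$, and a continuous time change $\phi$ such that
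$$A(X(t))=B(\phi(t)),\qquad L(t,x)=e^{-V(x)}L_B(\phi(t),A(x)).\tag{1}$$
If $\kappa>0$, then $2/A(\infty)$ has the Gamma$(\kappa)$ law (Dufresne's identity), and $\phi(\infty)$ is the hitting time of $A(\infty)$ by $B$. See [De, §6].

### Reduction of the test functions

Each integral has the form $\int f^\alpha e^{-qf}\,d(e^{\chi})$, with $\alpha,q>0$ and $\chi=\log_2$ or $\log_3$. If it converges, then $f\to\infty$, and $f^\alpha e^{-qf+\chi}$ is bounded by monotonicity. Hence $f\ge\chi/q$ eventually.

Let $\hat f$ be $f$ truncated to $[\chi/(2q),2\chi/q]$. By this observation, the integrals of $f$ and $\hat f$ converge together, and in that case $\hat f\le f$ eventually. So the convergence half for $\hat f$ implies that for $f$.

The convergence half for $2\chi/q$ shows that the event for $\hat f$ occurs at a large $t$ only if $\hat f(t)<2\chi(t)/q$, and then $f(t)\le\hat f(t)$. So the divergence half also transfers from $\hat f$ to $f$.

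**We therefore assume $f\asymp\chi$.** Replacing $f(t)$ by $f(t^c)\pm C$ does not affect convergence, and we use this freely.

### Some distributions

For $\nu>-1$, let $j_{\nu,k}$ be the positive zeros of $J_\nu$, and set
$$\Phi_\nu(\mu)=\sum_{k\ge0}\frac{(2\mu)^k}{k!\,(1+\nu)_k}=\Gamma(1+\nu)(2\mu)^{-\nu/2}I_\nu(\sqrt{8\mu})=\prod_{k\ge1}\Big(1+\frac{8\mu}{j_{\nu,k}^2}\Big).$$
The zeros are simple and $j_\nu$ is strictly increasing in $\nu$ [Wa, Ch. XV].

Let $\theta_\nu$ have Laplace transform $1/\Phi_\nu$. It is a sum of independent exponential variables with means $8/j_{\nu,k}^2$. Let $R$ be the sum of two independent copies of $\theta_\kappa$. For $\kappa<1$ put $\omega=8/j_{-\kappa}^2$.

**Lemma 1.** *As $x\to\infty$, the following hold, all sums having independent terms.*

(a) *$\mathbb P(R\le1/x)\asymp x^{2\kappa+1/2}e^{-8x}$. If $\kappa>0$, then $\mathbb E(1/x-R)_+^\kappa\le C\sqrt x\,e^{-8x}$.*

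(b) *If $0<\kappa<1$, then $\mathbb P(\theta_{-\kappa}+\theta_\kappa>\omega x)\asymp e^{-x}$. If $\kappa=0$ and $R'$ is a copy of $R$, then $\mathbb P(R+R'>\omega x)\asymp x^3e^{-x}$.*

*Proof.* (a) Uniformly as $\Re z\to\infty$ we have $I_\kappa(z)\sim e^z/\sqrt{2\pi z}$, so $\Phi_\kappa(z^2/8)^{-2}\sim Cz^{2\kappa+1}e^{-2z}$. In the inversion integral $\frac1{2\pi i}\int e^{\mu/x}\Phi_\kappa(\mu)^{-2}d\mu/\mu$ we may therefore move the contour to $\mu=z^2/8$, $z=8x+iy$. This gives
$$\mathbb P(R\le1/x)=Ce^{-8x}\int_{\mathbb R}(8x+iy)^{2\kappa}e^{-y^2/(8x)}(1+o(1))\,dy\asymp x^{2\kappa+1/2}e^{-8x}.$$
It follows that $\mathbb P(R\le1/x-y)\le Ce^{-4x^2y}\,\mathbb P(R\le1/x)$ for $y\ge0$. Integrating against $\kappa y^{\kappa-1}dy$ gives the second claim.

(b) After division by $\omega$, each sum is a Gamma variable, of shape $1$ or $4$ respectively, plus an independent nonnegative variable with an exponential moment of order greater than $1$. ∎

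**Lemma 2.** *Let $\lambda$ be the local time of a Brownian motion started at $0$, and $\sigma_1$ its hitting time of $1$. Then*
$$K=\sup_{u\le\sigma_1}\ \sup_{-1\le x<y\le1}\frac{|\lambda(u,x)-\lambda(u,y)|}{|x-y|^{1/3}}$$
*has moments of all orders.*

*Proof.* By Tanaka's formula, $\lambda(\cdot,x)-\lambda(\cdot,y)$ is within $4|x-y|$ of a martingale whose bracket at $\sigma_1$ is $4\int_x^y\lambda(\sigma_1,z)dz$. Each $\lambda(\sigma_1,z)$ is stochastically dominated by an exponential variable of mean $4$. By the Burkholder–Davis–Gundy inequality,
$$\mathbb E\sup_{u\le\sigma_1}|\lambda(u,x)-\lambda(u,y)|^r\le C_r|x-y|^{r/2}\qquad(r\ge2).$$
Apply Kolmogorov's criterion with the supremum norm in $u$. ∎

## 3. A pathwise approximation for $\kappa>0$

Let $T_\ell=\inf\{t:L^*(t)\ge\ell\}$ and $Z(x)=L(\infty,x)$. The function $Z$ is continuous and vanishes near $-\infty$. Put $D(x)=A(\infty)-A(x)$ and $U=e^{-V}D$. Each $U(x)$ has the law of $A(\infty)$.

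**Lemma 3.** *Under $\mathbb P$, $(Z(x))_{x\ge0}$ is a stationary reversible diffusion on $(0,\infty)$, with generator and stationary law*
$$\mathcal G=\tfrac12z(z+4)\partial_z^2+\big(2+\tfrac{1-\kappa}2z\big)\partial_z,\qquad\pi(z,\infty)=(1+z/4)^{-\kappa}.$$

*Proof.* By (1) and the first Ray–Knight theorem, $Z(x)=e^{-V(x)}Q(D(x))$ for $x\ge0$, where $Q$ is a two-dimensional squared Bessel process from $0$, independent of $W$. Thus $Z(r)$ is $U(r)$ times an exponential variable of mean $2$ independent of $W$. By Dufresne's identity its law is $\pi$.

The process $\xi_y=V(r)-V(r-y)$ is a Brownian motion with drift $-\kappa/2$, independent of $Z(r)$. By the Markov and scaling properties of $Q$,
$$Z(r-y)=e^{\xi_y}\tilde Q\Big(\int_0^ye^{-\xi}\Big),\qquad0\le y\le r,$$
where $\tilde Q$ is a two-dimensional squared Bessel process from $Z(r)$, independent of $\xi$. Itô's formula shows that this process in $y$ has generator $\mathcal G$. Since $\pi$ is the normalized speed measure of $\mathcal G$, it is stationary and reversible. ∎

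### The associated Brownian motion

A scale function of $Z$ is $s(z)=\kappa\int_1^z(y+4)^\kappa dy/y$. It maps $(0,\infty)$ onto $\mathbb R$. Define
$$p(s(z))=\kappa^{-2}z(z+4)^{-2\kappa-1},\qquad w(s(z))=z\,p(s(z)),\qquad w_0(x)=\kappa^{-2}x^{1/\kappa-2}\mathbf 1_{x>0}.$$
Both $p$ and $w$ decay exponentially at $-\infty$. At $+\infty$,
$$s(z)=z^\kappa(1+O(z^{-\delta})),\qquad p(x)=O(x^{-2}),\qquad w(x)=w_0(x)(1+O(x^{-\delta})).\tag2$$

Let $x_0=\inf\{x\ge0:Z(x)=1\}$. By the Dubins–Schwarz theorem there is a Brownian motion $\gamma$ from $0$ such that
$$s(Z(x(u)))=\gamma_u,\qquad x(u)=x_0+\int_0^up(\gamma),\qquad\int_{x_0}^{x(u)}Z=\int_0^uw(\gamma).$$

Let $\lambda$ be the local time of $\gamma$, $\tau$ its inverse local time at $0$, and $\sigma_a$ its hitting time of $a>0$. Let $\mathbf e_a$ be the excursion from $0$ straddling $\sigma_a$, with time interval $[g_a,d_a]$ and height $M_a$. For a positive excursion $\mathbf e$ of height $M$, put $R(\mathbf e)=M^{-1/\kappa}\int w_0(\mathbf e(u))du$. Finally set
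$$\Lambda_a=\lambda(\sigma_a,0),\qquad G_a=\int_0^{g_a}w(\gamma),\qquad G^0_a=\int_0^{g_a}w_0(\gamma)\ \ (\kappa<1),\qquad R_a=R(\mathbf e_a).$$

We use these standard facts.

- The Itô measure satisfies $\mathbf n(M>a)=1/(2a)$, and its occupation measure is Lebesgue measure.
- $\Lambda_a$ is exponential with mean $2a$, and $\mathbb P(M_a>m)=a/m$ for $m\ge a$.
- The path before $g_a$, the excursion $\mathbf e_a$, and the path after $d_a$ are independent. Until it hits $a$, $\mathbf e_a$ is a three-dimensional Bessel process, written BES(3).
- Given $M=m$, an excursion consists of two independent BES(3) processes run until they hit $m$, placed back to back (Williams).

**Lemma 4.** *Given its height, $R(\mathbf e)$ has the law of $R$. If $\kappa<1$, then $G_1^0+R_1$ has the law of $\theta_{-\kappa}+\theta_\kappa$, and*
$$\mathbb P(G_1^0\le u)\asymp u^\kappa\quad(u\to0),\qquad\mathbb P(G_1^0>\omega x)\asymp e^{-x}\quad(x\to\infty).$$

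*Proof.* The power series shows that $g(x)=x\Phi_\kappa(\mu x^{1/\kappa})$ solves $\frac12g''=\mu w_0g$ on $(0,\infty)$. By the Feynman–Kac formula, the integral of $w_0$ along a BES(3) process run until it hits $1$ has the law of $\theta_\kappa$. Scaling gives the first claim.

If $\kappa<1$, the $C^1$ function $\Phi_{-\kappa}(\mu x_+^{1/\kappa})$ solves the same equation on $\mathbb R$. Hence $\int_0^{\sigma_1}w_0(\gamma)$ has the law of $\theta_{-\kappa}$. This integral is $G_1^0$ plus an independent copy of $\theta_\kappa$, which identifies the law of $G_1^0+R_1$. It also gives
$$\mathbb Ee^{-\mu G_1^0}=\Phi_\kappa(\mu)/\Phi_{-\kappa}(\mu)\sim C\mu^{-\kappa}\qquad(\mu\to\infty).$$
Karamata's Tauberian theorem gives the estimate at $0$.

The upper bound at infinity follows from Lemma 1(b). Using it, for any $y>0$,
$$e^{-x}\le\mathbb P(\theta_{-\kappa}>\omega x)\le\mathbb P(G_1^0>\omega x-y)+Ce^{-x}\,\mathbb E[e^{\theta_\kappa/\omega};\theta_\kappa>y].$$
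A large fixed $y$ gives the lower bound. ∎

**Lemma 5.** *Almost surely, as $a\to\infty$, both $x(g_a)$ and $M_a$ equal $a^{1+o(1)}$, and*
$$x(d_a)-x(g_a)\le a^{o(1)},\qquad R_a\le(\log a)^{o(1)},\qquad\frac{\int w(\mathbf e_a)}{s^{-1}(M_a)}=R_a+O(a^{-\delta}).\tag3$$
*Moreover:*

- *if $\kappa<1$, then $G_a=G_a^0+O(a^{1/\kappa-\delta})$ and $G_a^0\le a^{1/\kappa+o(1)}$;*
- *if $\kappa=1$, then $G_a=\Lambda_a\log a+o(a\log a)$ and $G_a\ge\frac13\Lambda_a\log a$;*
- *if $\kappa>1$, then $G_a=\frac{4^{1-\kappa}}{\kappa^2(\kappa-1)}\Lambda_a+O(a^{1-\delta})$.*

*Proof.* Lemma 2, scaling, and Borel–Cantelli along $a=2^n$ give
$$|\lambda(g_a,x)-\Lambda_a|\le a^{2/3}|x|^{1/3}(\log a)^{o(1)}\qquad(|x|\le a).\tag4$$
Taking $x=a$ shows $\Lambda_a\le a(\log a)^{o(1)}$. Borel–Cantelli along the same sequence gives $\Lambda_a\ge a^{1-o(1)}$ and $M_a\le a^{1+o(1)}$. It also gives $\sup_x\lambda(g_a,x)\le a^{1+o(1)}$, because $(\lambda(\sigma_a,-x))_{x\ge0}$ is a nonnegative martingale of mean $2a$. The law of large numbers for the subordinator $\int_0^{\tau_r}p(\gamma)$ gives $x(g_a)\sim\Lambda_a\int p$.

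Every $\mathbf e_a$ is a record excursion, that is, it is higher than all earlier ones. By the compensation formula, the expected number of record excursions of height at least $1$ lying in a set $\mathcal B$ is $\int_1^\infty\mathbf n(\mathcal B\mid M=m)\,dm/m$.

Given $M=m$, the mean occupation density of an excursion at $x\in(0,m)$ is at most $4x$. By (2), the conditional means of $\int p(\mathbf e)$ and $\int|w-w_0|(\mathbf e)$ are $O(\log m)$ and $O(m^{1/\kappa-2\delta})$. Also $R$ has all moments. By Markov's inequality, for each $\varepsilon>0$, all sufficiently high record excursions satisfy
$$\int p(\mathbf e)\le M^\varepsilon,\qquad\int|w-w_0|(\mathbf e)\le M^{1/\kappa-\delta},\qquad R(\mathbf e)\le(\log M)^\varepsilon.$$
This proves (3).

Now write $G_a=\int_{-\infty}^aw(x)\lambda(g_a,x)dx$, and similarly for $G_a^0$. For $\kappa<1$, use the bound on $\sup_x\lambda$ and $\int_{-\infty}^a|w-w_0|=O(a^{1/\kappa-1-\delta})$. For $\kappa\ge1$, use (4) and
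$$\int_{-\infty}^{s(\ell)}w=\kappa^{-1}\int_0^\ell z(z+4)^{-1-\kappa}dz.$$
This equals $\log\ell+O(1)$ if $\kappa=1$, and $\frac{4^{1-\kappa}}{\kappa^2(\kappa-1)}+O(\ell^{1-\kappa})$ if $\kappa>1$. For the lower bound at $\kappa=1$, integrate over $[0,\sqrt a]$ only. There $\lambda(g_a,x)\sim\Lambda_a$ uniformly, by (4). ∎

### The inverse of the maximum local time

**Proposition 6.** *Put $a=s(\ell)$. Almost surely, as $\ell\to\infty$, $|T_\ell-G_a|\le\ell^{1+o(1)}$. If $\kappa\le1$, then*
$$T_\ell=G_a+\ell R_a+O(\ell^{1-\delta}).$$

*Proof.* Put $x^-=x(g_a)$, $x_\ell=x(\sigma_a)$ and $x^+=x(d_a)$. For large $\ell$, $x_\ell$ is the leftmost point where $Z=\ell$. Let $\rho=(\log\ell)^3$ and $\mathcal I=[x^--\rho,x^++\rho]$. By Lemma 5, $x^\pm=\ell^{\kappa+o(1)}$ and $|\mathcal I|\le\ell^{o(1)}$.

*Step 1: localization.* Fix $0<q<\kappa\wedge1$. The probability that $X$ visits $n-y$ after reaching $n$ is at most
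$$\mathbb E\Big[\Big(A(\infty)\Big/\int_{-y}^{1-y}e^V\Big)^q\Big]\le Ce^{-yq(\kappa-q)/2}\qquad(y\ge1).$$
By Borel–Cantelli, for all large $x$, $X$ never returns to $x-(\log x)^2$ after reaching $x$.

At time $T_\ell$ the diffusion has reached $x_\ell$. It has not reached $x_\ell+\rho$, since otherwise its local time at $x_\ell$ would have attained its final value $\ell$ earlier. Hence $L(T_\ell,\cdot)$ equals $Z$, which is less than $\ell$, to the left of $\mathcal I$. It vanishes to the right of $\mathcal I$, and its maximum on $\mathcal I$ is $\ell$. Integrating in space proves the first assertion.

From now on $\kappa\le1$.

*Step 2: $Z$ has a single high peak in $\mathcal I$.* Let $\mathcal J\subset[x^-,x^+]$ be the component of $\{Z>\sqrt\ell\}$ containing $x_\ell$. We claim that eventually
$$Z\le\ell^{3/4}\quad\text{on }\mathcal I\setminus\mathcal J.\tag5$$
Since $\mathcal G(z+4)^\kappa=2\kappa(z+4)^{\kappa-1}\le2$, optional stopping gives
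$$\mathbb P_z\Big(\sup_{[0,r]}Z\ge y\Big)\le\frac{(z+4)^\kappa+2r}{y^\kappa},\qquad\mathbb P_\pi\Big(\sup_{[0,r]}Z\ge y\Big)\le\frac{C(r+\log y)}{y^\kappa}.$$

Let $y=2^n$ and $\varepsilon=\kappa/10$. Suppose (5) fails for some $\ell\in[y,2y]$, with $n$ large. Then there is an integer $0\le k\le y^{\kappa+\varepsilon}$ such that, within $[k,k+y^\varepsilon]$, $Z$ visits $[y,\infty)$, $(0,\sqrt{2y}]$ and $[y^{3/4},\infty)$, in this order or its reverse. By reversibility and the strong Markov property, this has probability at most
$$Cy^{\kappa+\varepsilon}\,y^{\varepsilon-\kappa}\,y^{-\kappa/4}=Cy^{-\kappa/20}.$$
Borel–Cantelli proves (5).

*Step 3: on $\mathcal J$, the local time is nearly proportional to $Z$.* Put
$$v(x)=\log\frac{A(\infty)}{D(x)},\qquad q_t(v)=\frac{e^v}{A(\infty)}L_B\big(\phi(t),A(\infty)(1-e^{-v})\big)\quad(t\le\infty).$$
Then $L(t,x)=U(x)q_t(v(x))$, $v'=1/U$, and $v(x)=O(x)$ almost surely.

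Apply Lemma 2 to $B$ after it hits $A(\infty)(1-e^{-n})$, rescaled by $e^n/A(\infty)$. By Borel–Cantelli, uniformly in $t\le\infty$ and $v_1,v_2\in[n,n+2]$,
$$q_t(v_1)\le n^{o(1)},\qquad|q_t(v_1)-q_t(v_2)|\le n^{o(1)}|v_1-v_2|^{1/3}.$$
On $\mathcal J$ we get $v'=q_\infty(v)/Z\le\ell^{-1/2+o(1)}$. So $q_t(v(x))$ varies by at most $\ell^{-1/6+o(1)}$ over $\mathcal J$, uniformly in $t$.

Next, $\sup_{[k,k+1]}U\le U(k)\sup_{[k,k+1]}e^{V(k)-V}$. By Hölder's inequality the right side has moments of every order less than $\kappa$, uniformly in $k$. Borel–Cantelli gives $U\le\ell^{1+o(1)}$ on $\mathcal I$.

Let $\vartheta=L(T_\ell,x_\ell)/Z(x_\ell)\in[0,1]$. The function $q_{T_\ell}-\vartheta q_\infty$ vanishes at $v(x_\ell)$. Therefore
$$|L(T_\ell,x)-\vartheta Z(x)|\le\ell^{5/6+o(1)}\tag6$$
on $\mathcal J$, and by (5) on all of $\mathcal I$. Taking maxima over $\mathcal I$ gives $|\ell-\vartheta s^{-1}(M_a)|\le\ell^{5/6+o(1)}$. So (6) remains true with $\ell/s^{-1}(M_a)$ in place of $\vartheta$. Integrating, and using Step 1 and (5), we obtain
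$$T_\ell=G_a+\frac{\ell}{s^{-1}(M_a)}\int w(\mathbf e_a)+O(\ell^{5/6+o(1)}).$$
Now apply (3). ∎

## 4. Proof of the theorems for $\kappa>0$

### Proof of Theorem 1

Let $\hat G=G^0$ if $\kappa<1$ and $\hat G=G$ if $\kappa=1$. By Section 3,
$$T_\ell/\ell=Y_a+O(a^{-\delta}),\qquad Y_a=a^{-1/\kappa}\hat G_a+R_a,\qquad a=s(\ell).\tag7$$
If $L^*(t)\ge tf(t)=:\ell$ with $t$ large, then $T_\ell/\ell\le1/f(\sqrt\ell)$. Conversely, if $T_\ell/\ell\le1/f(\ell)$ with $\ell$ large, then $L^*(t)\ge tf(t)$ at $t=T_\ell$. It therefore suffices to prove the test for the event $\{Y_a\le1/f(a)\text{ i.o.}\}$.

Put $a_n=e^n$, $f_n=f(a_n)$ and $\pi_n=\sqrt{f_n}\,e^{-8f_n}/b(a_n)$. The integral converges if and only if $\sum\pi_n<\infty$.

*Convergence.* Let $\Sigma(r)=\int_0^{\tau_{r-}}w_0(\gamma)$ if $\kappa<1$, and $\Sigma(r)=nr/3$ if $\kappa=1$. Suppose $Y_a\le1/f(a)$ for some $a\in[a_n,a_{n+1}]$, with $n$ large. By Lemma 5, some excursion $\mathbf e$ of height at least $a_n$, occurring at a local time $r\le\Lambda_{a_{n+1}}$, satisfies
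$$a_{n+1}^{-1/\kappa}\Sigma(r)+R(\mathbf e)\le1/f_n.$$

By the compensation formula and Lemma 4, the expected number of such excursions is $a_{n+1}/a_n$ times the expected number of those with height at least $a_{n+1}$. Only $\mathbf e_{a_{n+1}}$ can be of the latter kind. So the expected number is $e\,\mathbb P(\Xi_n+R\le1/f_n)$, where $\Xi_n=a_{n+1}^{-1/\kappa}\Sigma(\Lambda_{a_{n+1}})$ is independent of $R$.

If $\kappa<1$, $\Xi_n$ has the law of $G_1^0$. If $\kappa=1$, it is exponential with mean $2n/3$. In both cases $\mathbb P(\Xi_n\le u)\le Cu^\kappa/b(a_n)$. By Lemma 1(a) the expected number is at most $C\pi_n$, and Borel–Cantelli applies.

*Divergence.* Consider
$$E_n=\{\hat G_{a_n}\le a_n^{1/\kappa}f_n^{-2}\}\cap\{R_{a_n}\le1/f_n\}\cap\{M_{a_n}<a_{n+1}\}.$$
These three events are independent, and the first has probability at least $cf_n^{-2\kappa}/b(a_n)$. For $\kappa<1$ this is Lemma 4. For $\kappa=1$ and large $a$,
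$$\mathbb E[G_a\mid\Lambda_a]\le\Lambda_a\int_{-\infty}^aw\le2\Lambda_a\log a.$$
So Markov's inequality gives $\mathbb P(G_a\le ua)\ge\frac12\mathbb P(\Lambda_a\le ua/(4\log a))\ge cu/\log a$ for $u\le1$.

Hence $\mathbb P(E_n)\ge c\pi_n$. If $m>n$ and $E_n\cap E_m$ occurs, then $E_m$ also occurs for the Brownian motion $\gamma(d_{a_n}+\cdot)$, because $M_{a_n}<a_m$. Thus $\mathbb P(E_n\cap E_m)\le\mathbb P(E_n)\mathbb P(E_m)$. By Kochen–Stone, almost surely infinitely many $E_n$ occur. On $E_n$ we have $Y_{a_n}\le1/(f_n-1)$. ∎

### Proof of Theorem 2

Define $F(\ell)$ to be $\omega\ell$, $2\ell\log\ell$ or $\frac{8(\ell/4)^\kappa}{\kappa^2(\kappa-1)}$, according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. Set
$$(\beta,\Delta_a,\hat R_a)=\begin{cases}(1/\kappa,\ G_a^0/\omega,\ R_a/\omega),&\kappa<1,\\(1,\ \Lambda_a/2,\ 0),&\kappa\ge1.\end{cases}$$
Section 3 gives
$$T_\ell/F(\ell)=S_a+o(1),\qquad S_a=a^{-\beta}\Delta_a+\hat R_a,\qquad a=s(\ell).\tag8$$

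We have $t/F(\psi_f(t))=f(t)+o(1)$. So if $L^*(t)<\psi_f(t)=:\ell$ with $t$ large, then $T_\ell/F(\ell)\ge f(\ell)-1$. Conversely, suppose $T_\ell/F(\ell)\ge f(\ell^{\kappa+2})+2$ with $\ell$ large. Then $t=F(\ell)(f(\ell^{\kappa+2})+1)$ satisfies $t\le\ell^{\kappa+2}$ and $L^*(t)<\ell\le\psi_f(t)$. It therefore suffices to prove the test for $\{S_a\ge f(a)\text{ i.o.}\}$.

The definitions and Lemmas 1 and 4 give three properties.

1. The laws of $S_a$ and $a^{-\beta}\Delta_a$ do not depend on $a$, and both have tails $\asymp e^{-x}$.
2. The process $a^\beta S_a$ is nondecreasing.
3. For $a'>a$, we have $\Delta_{a'}\le\Delta_a+(a')^\beta\hat R_a+\Delta'_{a'}$, where $\Delta'$ is built from $\gamma(d_a+\cdot)$. The three terms are independent.

For the last two, note that $\Delta_{a'}=\Delta_a$ if $a'\le M_a$, and $\Delta_{a'}=\Delta_a+M_a^\beta\hat R_a+\Delta'_{a'}$ otherwise.

Take Erdős's sequence $a_k=\exp(k/\log k)$, and put $f_k=f(a_k)\asymp\log k$. Since $\log(a_{k+1}/a_k)\sim1/\log k$, the integral converges if and only if $\sum e^{-f_k}<\infty$.

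*Convergence.* If $S_a\ge f(a)$ for some $a\in[a_k,a_{k+1}]$, then $S_{a_{k+1}}\ge f_k-C$ by property 2. This has probability $O(e^{-f_k})$.

*Divergence.* Let $E_k=\{f_k<a_k^{-\beta}\Delta_{a_k}\le f_k+C_0\}$, with $C_0$ so large that $\mathbb P(E_k)\asymp e^{-f_k}$. By properties 1 and 3, for $j>k$,
$$\mathbb P(E_j\mid E_k)\le C\exp(-f_j+f_ka_k/a_j).$$
Let $k$ be large. If $j\ge k+(\log k)^2$, then $a_j/a_k\ge f_k$, so the bound is at most $C\mathbb P(E_j)$. For the remaining $j$,
$$f_j-f_ka_k/a_j\ge f_k(1-a_k/a_j)\ge c\min(j-k,\log k),$$
so their bounds sum to $O(1)$. Kochen–Stone gives $\mathbb P(E_k\text{ i.o.})>0$.

The event $\{E_k\text{ i.o.}\}$ is invariant under finite permutations of the i.i.d. pieces of $\gamma$ on the intervals $[\tau_i,\tau_{i+1}]$. By the Hewitt–Savage law it has probability $1$. ∎

**The limit law.** For $0<\kappa<1$, [ADV] describes the limit law of $L^*(t)/t$ through a two-dimensional Lévy process. Since $\{t/L^*(t)\le x\}=\{T_{t/x}\le t\}$, (7) and Lemma 4 give the closed form
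$$\lim_{t\to\infty}\mathbb E\,e^{-\mu t/L^*(t)}=\frac{\sin\pi\kappa}{\pi\kappa\,I_\kappa(\sqrt{8\mu})\,I_{-\kappa}(\sqrt{8\mu})},\qquad\mu>0.\tag9$$

## 5. Proof of the theorems for $\kappa=0$

### 5.1 Valleys

Fix $h>0$. Let $z_0$ be the location of the minimum of $W$ on $[0,\infty)$ before its first rise by $h$ above its running minimum. Let $z_1$ be the location of the maximum after $z_0$ and before the next fall by $h$. Continue alternately. Call $-W$ on $[0,z_0]$ the *initial piece*, and $|W-W(z_{i-1})|$ on $[z_{i-1},z_i]$ the $i$-th *slope*. Their heights are $H_0=-W(z_0)$ and $H_i=|W(z_i)-W(z_{i-1})|$.

We use the description of Neveu and Pitman [NP], combined with Williams' description of excursions.

- The initial piece and the slopes are independent, with mean lengths at most $h^2$.
- The slopes have a common law, which is unchanged when a slope is read from its other end.
- A slope is a BES(3) process run until it hits $h$, continued by an independent copy of the initial piece.
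- $H_0$ and the $H_i-h$ for $i\ge1$ are exponential with mean $h$.

We also use Le Gall's identity (see [AD]): if $\zeta$ is a BES(3) process from $0$, then $\int_0^\infty e^{-\zeta}$ has the law of $\theta_0$.

The *valleys* are $[0,z_1],[z_1,z_3],\dots$, with *bottoms* $z_0,z_2,\dots$. We define them in the same way on the negative half-line. For a valley $\mathcal V_i$ with bottom $m_i$, put
$$\mathcal R_i=\int_{\mathcal V_i}e^{W(m_i)-W(x)}dx.$$

**Lemma 7.** *On an enlarged probability space there are i.i.d. copies $R^{(i)}$ of $R$, independent of all the heights, with $\mathbb E|\mathcal R_i-R^{(i)}|\le C/h$.*

*Proof.* Read each slope from its bottom, stop it when it hits $h$, and continue it independently as a BES(3) process $\zeta$. The variables $\int e^{-\zeta}$ are independent copies of $\theta_0$, independent of the heights. Add the two belonging to each valley.

The added continuation has mean occupation density at most $2y^2/h$ at level $y$. So does the discarded part of the slope. Indeed, it is part of a Brownian path from $h$, killed at $0$, before its last visit to $[h,\infty)$, so its density is at most $2(y\wedge h)(1\wedge y/h)$. The mean error per slope is thus at most $8/h$.

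An initial piece is first completed to a slope by prepending an independent BES(3) piece. This adds at most $2\,\mathbb Ee^{-H_0}\le2/h$ to the mean error. ∎

**Lemma 8.** *Let $\mathcal V$ be a valley with bottom $m$. Suppose $W$ oscillates by at most $\eta$ on its subintervals of length at most $1$. Then, for $u\ge e^h$,*
$$E_W\sup_{t:\,L(t,m)\le u}\ \sup_{x\in\mathcal V}\big|L(t,x)-L(t,m)e^{W(m)-W(x)}\big|\le C(1+|\mathcal V|)^2e^\eta\sqrt{ue^h}.$$

*Proof.* Put $y(x)=\int_m^xe^{W-W(m)}$. By (1) and scaling, $e^{W(x)-W(m)}L(t,x)$ is a time-changed Brownian local time at level $y(x)$. On the way from $x\in\mathcal V$ to $m$, $W$ does not rise by more than $h$. Hence $|y(x)|\le|\mathcal V|e^{h+W(x)-W(m)}$.

Before the Brownian motion hits $0$, its maximal local time on $[-y_0,y_0]$ has mean at most $Cy_0$, by the first Ray–Knight theorem. Let $r+\mathcal M(r,y)$ be the local time at $y$ accumulated from then until the local time at $0$ exceeds $r$.

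In $r$, $\mathcal M$ has independent centred increments. By the second Ray–Knight theorem it is also a martingale in $|y|$ on each side of $0$, and
$$E\,\mathcal M(r,y)^2=4r|y|.\tag{10}$$
Two applications of Doob's inequality give $E\sup_{r\le u,|y|\le y_0}|\mathcal M|\le C\sqrt{uy_0}$. Times between inverse local times are covered by monotonicity.

Cut $\mathcal V$ at $m$, and then into pieces of length at most $1$. On a piece whose endpoint farthest from $m$ is $x$, the mean error is at most
$$Ce^{\eta+W(m)-W(x)}\big(|y(x)|+\sqrt{u|y(x)|}\big)\le C(1+|\mathcal V|)e^\eta\sqrt{ue^h}.$$
Sum over the pieces. ∎

Below, $h=h_n$ grows geometrically and $\eta=h^{1/4}$. By Borel–Cantelli, almost surely for large $n$, all points we use lie in $[-h^3,h^3]$, and $W$ oscillates by at most $\eta$ on unit intervals there. In that range,
$$\log(A(y)-A(x))=\max_{[x,y]}W+O(\eta)\qquad(y-x\ge1).\tag{11}$$
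Recall also that, under $P_W$, the local time at $x$ between a visit to $x$ and the next visit to $y$ is exponential with mean $2e^{-W(x)}|A(y)-A(x)|$.

### 5.2 The convergence halves

Let $h=(5/4)^n$. The intervals $[e^{4h},e^{5h}]$ cover all large times. On each half-line, keep the valleys up to and including the first whose outer slope has height at least $7h$.

The number $N$ of kept valleys is a sum of two geometric variables with a fixed parameter. It is independent of the $R^{(i)}$. Almost surely for large $n$, we have $N\le n$, and the kept valleys satisfy $|\mathcal R_i-R^{(i)}|\le h^{-1/2}$ and $\mathcal R_i\ge e^{-\eta}$.

**Proposition 9.** *Almost surely, for large $n$ and all $t\in[e^{4h},e^{5h}]$,*
$$\min_iR^{(i)}-2h^{-1/2}\le\frac t{L^*(t)}\le\max_{i\ne j}\big(R^{(i)}+R^{(j)}\big)+1,$$
*where the indices range over the kept valleys.*

*Proof.* Write $\ell_i=L(t,m_i)$. Apply Lemma 8 with $u=e^{6h}$, Markov's inequality and Borel–Cantelli. Eventually the error in Lemma 8 is at most $e^{3.6h}$ in every kept valley. Integrating over $\mathcal V_i$ shows that $\ell_i$ cannot reach $u$ by time $e^{5h}$.

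The local time at an outermost kept bottom, before $X$ reaches the outer end of that valley, is exponential with mean at least $e^{7h-\eta}$. It therefore eventually exceeds $u$. So $X$ stays in the kept valleys until time $e^{5h}$, and
$$t=\sum_i\ell_i\mathcal R_i+O(te^{-h/3}),\qquad L^*(t)=\max_i\ell_i+O(te^{-h/3}).$$
Since $\sum\mathcal R_i\le2h^3$, we get $\max\ell_i\ge t/(3h^3)$ and
$$\frac t{L^*(t)}=\sum_i\frac{\ell_i}{\max_j\ell_j}\,\mathcal R_i+O(e^{-h/4}).\tag{12}$$
This gives the lower bound.

Call $i$ *heavy* if $\ell_i\ge te^{-\eta}$; then $\log\ell_i=\log t+O(\eta)$. The other indices contribute $o(1)$ to (12). It remains to show that at most two indices are heavy.

Call *peak values* the values of $W$ at the outer ends of kept valleys, together with the maximum of $W$ between the two innermost bottoms. Eventually, for all $j\ne k$ and all peak values $P,P'$, possibly equal,
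$$|P-W(m_j)-P'+W(m_k)|>\sqrt h.\tag{13}$$

To see this, cancel $P$ and $P'$ if they are the same peak. If the remaining expression involves some $z_i$ with $i\ge1$, take the outermost one on its half-line. Then $H_i$ appears with coefficient $\pm1$ and is independent of the rest. Otherwise the expression is the difference of the two independent initial heights. In either case it has density at most $1/h$. The first $n$ valleys on each side give $O(n^4)$ expressions, so Borel–Cantelli proves (13).

In particular $|W(m_j)-W(m_k)|>\sqrt h$, and so distinct bottoms are more than $1$ apart.

Let $D_{ij}=|A(m_i)-A(m_j)|$, and let $\lambda_i=e^{W(m_i)}\ell_i$ be the local time of $B$ at $A(m_i)$. For each ordered pair $i\neq j$, the following hold with $P_W$-probability at least $1-Ce^{-\eta}$:

(a) between the first visit to $m_j$ and the next visit to $m_i$, $\lambda_j$ increases by at least $D_{ij}e^{-\eta}$;

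(b) at all times when $\lambda_j\ge D_{ij}e^\eta$, we have $\lambda_i/\lambda_j\in[\frac12,2]$.

Statement (a) follows from the exponential law. For (b), the value of $\lambda_i$ at the first visit to $m_j$ has mean at most $2D_{ij}$. After that visit, apply (10) and Doob's inequality on each range $r\in[2^k,2^{k+1}]D_{ij}e^\eta$, $k\ge0$, and sum over $k$. By Borel–Cantelli, (a) and (b) eventually hold for all pairs.

Suppose $i,j,k$ are distinct and heavy, and $m_i$ is the most recently visited of the three bottoms. By (a), $\lambda_j\ge D_{ij}e^{-\eta}$. If $\lambda_j\ge D_{ij}e^\eta$, then (b) gives $W(m_i)-W(m_j)=O(\eta)$, contradicting (13). So $\log\lambda_j=\log D_{ij}+O(\eta)$. By (11),
$$\log t=P-W(m_j)+O(\eta),$$
where the peak value $P$ is the maximum of $W$ between $m_i$ and $m_j$. The same holds for $k$, with some peak value $P'$. Subtracting contradicts (13). ∎

Put $f_n=f(e^{4h_n})=O(\log n)$. By Proposition 9, for large $n$, the event of Theorem 1 at some $t\in[e^{4h},e^{5h}]$ forces $\min R^{(i)}\le1/(f_n-1)$. By Lemma 1, this has probability at most $C\,\mathbb E[N]\sqrt{f_n}e^{-8f_n}$.

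Likewise, the event of Theorem 2 forces $R^{(i)}+R^{(j)}>\omega f_n-1$ for some $i\ne j$. This has probability at most $C\,\mathbb E[N^2]f_n^3e^{-f_n}$.

Since $\log_2e^{4h_n}$ is affine in $n$, these bounds are summable when the respective integrals converge. This proves both convergence halves.

### 5.3 The divergence halves

Fix an integer $k\ge3$, and put $d=2k^2$ and $h=h_n=(10d)^n$. Let $y_n$ be the first positive point where $W=-h$. Let $y_n'$ be the largest negative point where $W=2kh$. The event
$$\mathcal D_n=\{W\le kh\text{ on }[0,y_n],\ \ W\ge-k^2h\text{ on }[y_n',0]\}$$
has probability $p_k=k^2/((k+1)(k+2))$.

Apply the construction of §5.1 starting at $y_n$, obtaining $z_0<\dots<z_5$. Consider the valleys $[z_1,z_3]$ and $[z_3,z_5]$, with bottoms $m_1=z_2$ and $m_2=z_4$ and integrals $\mathcal R_1,\mathcal R_2$. Put $f_n=f(e^{2dh})+1$. Let $E_n$ be the event that
$$H_0\le h,\quad H_1\le2h,\quad H_3\in[dh,(d+1)h],\quad H_2,H_4,H_5\in[3dh,(3d+1)h],\tag{14}$$
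and that $\mathcal R_1\le1/f_n$ (for Theorem 1), or $\mathcal R_1+\mathcal R_2\ge\omega f_n$ (for Theorem 2).

*Good environments occur infinitely often.* The probability of (14) is positive and independent of $n$. By Lemmas 7 and 1, $\mathbb P(E_n)+Ch^{-1/2}$ is at least $c\sqrt{f_n}e^{-8f_n}$, or $cf_n^3e^{-f_n}$, respectively. Thus $\sum\mathbb P(E_n)=\infty$ when the integral diverges.

On (14), the construction of $z_5$ is completed before $y_{n+1}$. Hence $E_n$ is determined by the increments of $W$ on $[y_n,y_{n+1}]$. So the $E_n$ are independent, and $\mathcal D_n$ is independent of $(E_j)_{j\ge n}$. Decomposing according to the last $E_n$ that occurs gives
$$\mathbb P\Big(\bigcup_{n=n_0}^{n_1}\mathcal D_n\cap E_n\Big)\ge p_k\,\mathbb P\Big(\bigcup_{n=n_0}^{n_1}E_n\Big).$$
Therefore $\mathcal D_n\cap E_n$ occurs infinitely often with probability at least $p_k$.

*The diffusion in a good environment.* Fix such a $W$, and let $n\to\infty$ along these indices. Then $W\le kh$ on $[0,m_2]$ and $W\ge-k^2h$ on $[y_n',z_1]$. Also
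$$W(m_2)\le(2-5d)h,\qquad W(m_2)-W(m_1)\le(1-2d)h.$$
Let $u=e^{(d+2)h}$. Let $t_1$ be the hitting time of $m_2$, and $t_*$ the time at which $L(\cdot,m_2)$ reaches $u$. Each of the following holds with $P_W$-probability tending to $1$.

1. *Up to time $t_*$, $X$ does not reach $y_n'$, and its local time on $[y_n',z_1]$ is at most $e^{(d-3)h}$.* Indeed $ue^{W(m_2)}\le A(m_2)\le e^{kh+\eta}$. By scaling, the minimum of $B$ and its maximal local time up to $\phi(t_*)$, divided by $A(m_2)$, are tight. Now use $|A(y_n')|\ge e^{2kh-\eta}$, formula (1), and $k^2+k+1\le d-3$.

2. *Up to time $t_*$, $X$ does not reach $z_5$.* The local time at $m_2$ before $X$ reaches $z_5$ is exponential with mean at least $e^{3dh-\eta}$, which is much larger than $u$.

3. *$L(t_1,m_1)\ge e^{(d-1)h}$ and $L(t_*,m_1)<u$.* The first variable is exponential with mean $e^{H_3+O(\eta)}$. The second has mean $e^{H_3+O(\eta)}+ue^{W(m_2)-W(m_1)}=o(u)$.

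4. *The error in Lemma 8 is at most $e^{(d-3)h}$ in both valleys.* This follows from Markov's inequality, since $(d+3)/2<d-3$.

By item 3 and continuity, there is $t_2\in(t_1,t_*)$ with $L(t_2,m_1)=L(t_2,m_2)$. Integrating and maximizing the local time in space, items 1–4 give $e^h\le t_1\le t_2\le e^{2dh}$ and
$$\frac{t_1}{L^*(t_1)}=\mathcal R_1+O(e^{-h}),\qquad\frac{t_2}{L^*(t_2)}=\mathcal R_1+\mathcal R_2+O(e^{-h}).$$
Hence $L^*(t_1)\ge t_1f(t_1)$ in the setting of Theorem 1, and $L^*(t_2)<\psi_f(t_2)$ in that of Theorem 2.

Events whose probabilities tend to $1$ occur infinitely often almost surely. So the event in each theorem has probability at least $p_k$. Letting $k\to\infty$ completes the proof of both theorems. ∎
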